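\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\epsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ws}{W^{\rm sep}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[The closure of mean field games under homogenization]
{The closure of mean field game systems under homogenization in the small noise limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Periodic homogenization of a mean field game (MFG) system with local
coupling and small noise leads to a first order system which, in general, is not a MFG. We
determine which systems arise in this way. In every dimension $n\ge2$, the closure of the set of
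effective operators of monotone MFG systems is the whole class of monotone extended mean field
games of Lions and Souganidis. For separated Hamiltonians it is the subclass of those having a
convex-concave potential. Both statements fail for $n=1$. We also show that, for $n\ge2$, every
smooth positive solution of an elliptic extended MFG is approximated by equilibria of true games
with the same initial and terminal data.

\section{Introduction}

We consider MFG systems with small noise in a periodic medium,
\begin{equation}\label{sys}
\begin{cases}
-u^\e_t-\e\Delta u^\e+H\left(\frac x\e,\nabla u^\e,m^\e\right)=0,& x\in\T^n,\ t\in(0,T)\\
m^\e_t-\e\Delta m^\e-\dv\left(m^\e H_p\left(\frac x\e,\nabla u^\e,m^\e\right)\right)=0,
& x\in\T^n,\ t\in(0,T)
\end{cases}
\end{equation}
with $u^\e(\cdot,T)$ and $m^\e(\cdot,0)$ given, and we ask which limits can occur as $\e\to0$
when the Hamiltonian $H$ is allowed to vary.

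Systems of this kind go back to Lasry and Lions \cite{ll} and to Huang, Malham\'e and Caines
\cite{hmc}. They describe Nash equilibria of a continuum of agents: $u^\e$ is the value function
of one agent and $m^\e$ is the density of the population. The drift in the second equation is the
derivative in $p$ of the Hamiltonian in the first. This relation, the \emph{MFG structure}, says
that every agent plays optimally.

The homogenization of \eqref{sys} was first studied by Cesaroni, Dirr and Marchi \cite{cdm}, for
$H=\frac12|p|^2-V(y,m)$. The limit system is
\begin{equation}\label{eff}
\begin{cases}
-u_t+\bar H(\nabla u,m)=0,\\
m_t-\dv(m\,\bar b(\nabla u,m))=0.
\end{cases}
\end{equation}
Its coefficients are given, for $P\in\R^n$ and $\alpha>0$, by the cell problem
\begin{equation}\label{cell}
\begin{cases}
(i)& -\Delta u+H(y,P+\nabla u,m)=\bar H(P,\alpha),\qquad y\in\T^n\\
(ii)& -\Delta m-\dv(mH_p(y,P+\nabla u,m))=0,\qquad y\in\T^n\\
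(iii)& \int_{\T^n}u=0,\qquad\int_{\T^n}m=\alpha,
\end{cases}
\end{equation}
and by the formula
\begin{equation}\label{bbar}
\alpha\,\bar b(P,\alpha)=\int_{\T^n}mH_p(y,P+\nabla u,m)\,dy .
\end{equation}
In \cite{cdm} convergence is proved for affine data, and an example shows that
$\bar b\ne\nabla_P\bar H$ may happen. Lions and Souganidis \cite{ls1} treated separated
Hamiltonians $h(y,p)-V(y,m)$. They proved convergence for well-prepared data when \eqref{eff} has
a smooth solution, and they also found that the MFG structure can be lost. A related stationary
problem is studied in \cite{fgy}.

In \cite{ls2} Lions and Souganidis introduced \emph{extended mean field games}. These are systems
of the form \eqref{eff} whose coefficients $(H^*,b^*)$ are not required to satisfy
$b^*=\nabla_PH^*$. They proved uniqueness under a strict form of the condition
\begin{equation}\label{mon}
(P,\alpha)\mapsto\big(\alpha b^*(P,\alpha),-H^*(P,\alpha)\big)\quad\text{is a monotone map.}
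\end{equation}
Mu\~noz \cite{mu} then constructed classical solutions under further structure conditions.

The known results show that the identity $\bar b=\nabla_P\bar H$ may fail, but not what replaces
it. Since the agents do optimize at the small scale, one might expect \eqref{eff} to satisfy some
weaker relation, and to belong to a class much smaller than \eqref{mon}. The purpose of this paper
is to settle this point. Let $H$ range over the smooth bounded perturbations of $\frac12|p|^2$
which satisfy the usual monotonicity condition. For $n\ge2$ we prove the following
(Theorem \ref{thm:main}).
\begin{itemize}
\item A continuous pair $(H^*,b^*)$ is a locally uniform limit of effective operators if and only
if it satisfies \eqref{mon}.
\item It is such a limit for separated Hamiltonians if and only if, in addition,
$\alpha b^*=\nabla_P\Phi$ and $H^*=\partial_\alpha\Phi$ for some function $\Phi$.
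\end{itemize}
Thus monotone extended MFG are exactly the closure of monotone MFG under homogenization, and no
relation between $\bar H$ and $\bar b$ other than monotonicity survives. Necessity follows from
standard computations. The new part is sufficiency.

The restriction on the dimension is sharp: for $n=1$ we find an inequality between $\bar H$ and
$\bar b$ which does not follow from \eqref{mon} (Proposition \ref{prop:1d}). We also prove that the
approximation holds for solutions and not only for coefficients (Theorem \ref{thm:conv}). The data
in that result need not be well prepared.

Closure theorems of this type are known for linear problems with an energy. We mention the work of
Milton and Cherkaev \cite{mc} on elasticity tensors, and that of Camar-Eddine and Seppecher
\cite{cs1,cs2} on diffusion functionals in dimension at least three and on three-dimensional
elasticity. As in those papers, we assemble a medium from a few elementary devices. Here the
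target is nonlinear and in general has no energy, and the plane is included because the noise can
be used to let two currents cross. The idea of combining transformers and gyrators comes from
classical network synthesis \cite{be}, and our crossing imitates the planar crossover of Boolean
circuits \cite{mcc}. We also use Fitzpatrick's function \cite{fi}, Minty's argument \cite{mi} and
Tartar's oscillating test functions \cite{ta}.

The assumptions are listed in Section \ref{s:ass}, and Section \ref{s:formal} describes the
construction informally. In Section \ref{s:cell} we solve the cell problem and derive the
necessary conditions. Section \ref{s:real} contains the closure theorem and its proof. Section
\ref{s:1d} deals with dimension one. In Section \ref{s:conv} we prove the result on solutions and
end with some remarks.

\section{Standing assumptions}\label{s:ass}

We set $\T^n=\R^n/\mathbb Z^n$ and $\OO=\R^n\times(0,\infty)$, and we always take
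$1/\e\in\mathbb N$. Components of momenta and fluxes are denoted by superscripts. A \emph{state} is
a vector $Z=(p,m,j,q)\in\OO\times\R^n\times\R$. On $\R^{2n+2}$ we use the forms
\[
c(Z)=p\cdot j-qm,\qquad \langle Z,Z'\rangle=p\cdot j'+p'\cdot j-qm'-q'm,
\]
so that $c(Z-Z')=c(Z)-\langle Z,Z'\rangle+c(Z')$.

\medskip\noindent{\bf Assumptions on the Hamiltonian.}
A function $H\in C^\infty(\T^n\times\R^n\times[0,\infty))$ is \emph{admissible} if
\begin{itemize}
\item[(H1)] $H-\frac12|p|^2$ is bounded;
\item[(H2)] $mH_{pp}\xi\cdot\xi+m\lambda H_{pm}\cdot\xi-H_m\lambda^2>0$ for all $m>0$ and
$(\xi,\lambda)\ne0$.
\end{itemize}
It is \emph{separated} if $H=h(y,p)-V(y,m)$. The Hamiltonians of \cite{cdm}, with $V$ smooth,
bounded and $V_m>0$, are admissible.

An admissible $H$ is convex in $p$ and decreasing in $m$. Convexity and (H1) give
$|H_p|\le|p|+C$. Condition (H2) is the usual uniqueness condition of Lions: the Jacobian of
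$(p,m)\mapsto(mH_p,-H)$ has positive definite symmetric part. Hence the states
$Z_H(y;p,m)=(p,m,mH_p,H)$ satisfy
\begin{equation}\label{strict}
c\big(Z_H(y;z)-Z_H(y;z')\big)>0\qquad\text{for all }z\ne z'\text{ in }\OO .
\end{equation}

\medskip\noindent{\bf Assumptions on the limit operators.}
A \emph{pair} is a continuous map $(H^*,b^*):\OO\to\R\times\R^n$. For $z=(P,\alpha)$ we write
$Z^*(z)=(P,\alpha,\alpha b^*(z),H^*(z))$. The pair is
\begin{itemize}
\item \emph{monotone} if \eqref{mon} holds, that is, $c(Z^*(z)-Z^*(z'))\ge0$ for all $z,z'$;
\item \emph{potential} if $(\alpha b^*,H^*)=\nabla\Phi$ for some $\Phi\in C^1(\OO)$;
\item \emph{elliptic} if it is smooth and the Jacobian of the map \eqref{mon} has positive definite
symmetric part everywhere.
\end{itemize}
The potential of a monotone pair is convex in $P$ and concave in $\alpha$.

\medskip
The next statement is standard. We recall the argument, which is the one used in \cite{cdm}.

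\begin{proposition}\label{prop:ex}
If $H$ is admissible, $u^\e(\cdot,T)$ is smooth and $m^\e(\cdot,0)$ is smooth and positive, then
\eqref{sys} has a unique smooth solution, and $m^\e>0$.
\end{proposition}

\begin{proof}
Write $H=\frac12|p|^2-V(y,p,m)$. Given continuous functions $\tilde p$ and $\tilde m\ge0$, solve
$-u_t-\e\Delta u+\frac12|\nabla u|^2=V(x/\e,\tilde p,\tilde m)$. The function $e^{-u/2\e}$ solves a
linear equation with bounded potential. So $\nabla u$ is bounded in a H\"older space, independently
of $(\tilde p,\tilde m)$. The solution $m\ge0$ of the Fokker--Planck equation with the bounded drift
$H_p(x/\e,\nabla u,\tilde m)$ obeys a similar bound \cite{lsu}. By Schauder's theorem the map
$(\tilde p,\tilde m)\mapsto(\nabla u,m)$ has a fixed point. It is smooth by bootstrap, and $m>0$ by
the maximum principle. For two solutions, with states $Z$ and $Z'$, the Lasry--Lions computation
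gives $\iint c(Z-Z')=0$, and uniqueness follows from \eqref{strict}.
\end{proof}

\section{Formal description of the media}\label{s:formal}

This section is heuristic and is not used in the proofs. In \eqref{cell}, think of
$v=P\cdot y+u$ as a voltage and of the divergence free field $F=\nabla m+mH_p$ as a current. We do
not fix $H$ and solve the cell problem. We first draw $k$ candidate solutions
$(v_l,m_l,F_l)$, one for each of $k$ prescribed values of the effective operators. Then we look,
at each point $y$, for one Hamiltonian which nearly fits all of them.

Three local behaviours suffice. Where the $k$ densities coincide, a steep coupling absorbs any
value of the Hamiltonian, and the medium can be an insulator, a wire or a one-way \emph{valve}.
Where the coupling is flat and the agents only diffuse in the direction $e_1$, the voltage solves
$\partial_1^2v=-\bar H$. A short piece of such a medium keeps $v$ nearly affine and acts as a rigid
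\emph{lever}, with $m$ in the role of the bending moment. A long piece stores mass. Finally, a
non-separated Hamiltonian with a strong drift deflects the current sideways, as in the Hall effect.
This gives a \emph{gyrator}.

The prescribed values determine a $k\times k$ matrix. Its skew-symmetric part is produced by
gyrators. Monotonicity is exactly the condition under which the symmetric part can be produced by
valves. Levers connect these devices and, when $n=2$, allow the wires to cross.

\section{Cell problem and necessary conditions}\label{s:cell}

We call \emph{field} a quadruple $(v,m,F,q)$ with the following properties: $v-P\cdot y$ is smooth
and periodic for some $P\in\R^n$; $m$ is smooth, periodic and positive; $F$ is bounded, periodic
and divergence free; $q\in\R$. Its state and its mean are
\[
Z(y)=(\nabla v,\ m,\ F-\nabla m,\ q+\Delta v),\qquad
[Z]=\int_{\T^n}Z=\Big(P,\int_{\T^n}m,\int_{\T^n}F,q\Big).
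\]
Integrating by parts, we get for any two fields
\begin{equation}\label{divcurl}
\int_{\T^n}c(Z)=c([Z]),\qquad\int_{\T^n}c(Z-Z')=c([Z]-[Z']).
\end{equation}
A solution of \eqref{cell} gives the field $(P\cdot y+u,\,m,\,\nabla m+mH_p,\,\bar H)$. Its state is
$Z_H(y;P+\nabla u,m)$ and its mean is $\bar Z(P,\alpha):=(P,\alpha,\alpha\bar b,\bar H)$.

\begin{proposition}\label{prop:cell}
Let $H$ be admissible. For every $(P,\alpha)\in\OO$, problem \eqref{cell} has a unique smooth
solution $(u,m,\bar H)$ with $m>0$. The pair $(\bar H,\bar b)$ is continuous and monotone. If $H$
is separated, it is potential.
\end{proposition}

\begin{proof}
{\bf Existence.} We freeze $(\tilde p,\tilde m)$ in $V$ as in Proposition \ref{prop:ex}. For
$w=e^{-u/2}$, equation $(i)$ becomes the principal eigenvalue problem
\[
2\Delta w-2P\cdot\nabla w+\big(\tfrac12|P|^2-V\big)w=\bar Hw,\qquad w>0 .
\]
The maximum principle bounds $\bar H$. Harnack's inequality and the $W^{2,r}$ estimates bound
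$\nabla u$ in a H\"older space. Equation $(ii)$ with bounded drift has a unique solution of mass
$\alpha$, which is positive and bounded in $W^{1,r}$ for all $r<\infty$ \cite{ben}. We conclude by
Schauder's theorem and bootstrap.

{\bf Monotonicity, uniqueness and continuity.} The first two follow from \eqref{divcurl} and
\eqref{strict}. The bounds above are locally uniform in $(P,\alpha)$, so uniqueness gives
continuity.

{\bf Potential.} Let $H=h-V$ and $\partial_m\mathcal V=V$. Set
$\mathcal K(v,m)=\int_{\T^n} m(h(y,\nabla v)-\Delta v)-\mathcal V(y,m)\,dy$, and let $\Phi(z)$ be
the value of $\mathcal K$ at the solution for $z=(P,\alpha)$. Let $(v,m)$ and $(v',m')$ be the
solutions for $z$ and $z'$. Convexity in $v$ with $(ii)$, and concavity in $m$ with $(i)$, give
\[
\Phi(z)+\alpha\bar b(z)\cdot(P'-P)\le\mathcal K(v',m)\le\Phi(z')+\bar H(z')(\alpha-\alpha').
\]
Exchanging $z$ and $z'$ and using continuity, we obtain $\nabla\Phi=(\alpha\bar b,\bar H)$.
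\end{proof}

\section{Realization of the effective operators}\label{s:real}

We can now state the main result. It is proved in Section \ref{ss:proof}, after some preparation.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $(H^*,b^*)$ be a pair.
\begin{itemize}
\item[(i)] There is a sequence of admissible Hamiltonians whose effective operators converge to
$(H^*,b^*)$ locally uniformly in $\OO$ if and only if $(H^*,b^*)$ is monotone.
\item[(ii)] There is such a sequence of separated admissible Hamiltonians if and only if
$(H^*,b^*)$ is monotone and potential.
\end{itemize}
\end{theorem}

\subsection{Fitting a Hamiltonian to finitely many states}

For an admissible $H$ independent of $y$ and a state $Z$, put
\[
D_H(Z)=\sup_{z\in\OO}\big\{-c(Z_H(z)-Z)\big\}\in[0,\infty].
\]
This is Fitzpatrick's function of the graph of $Z_H$, minus $c(Z)$. For a $k$-tuple of states
$\mathbf Z=(Z_1,\dots,Z_k)$, let $W(\mathbf Z)$ be the infimum of the numbers $d$ such that, for
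some such $H$, we have $D_H\le d$ in a neighbourhood of each $Z_l$. Define $\Ws\ge W$ in the same
way, using only separated $H$. Both functions are upper semicontinuous by definition.

\begin{lemma}\label{lem:sep}
Let $Z_l=(p_l,m_l,j_l,q_l)$, $l=1,\dots,k$, be states.
\begin{itemize}
\item[(a)] $\Ws(\mathbf Z)<\infty$.
\item[(b)] If $m_1=\dots=m_k$, then for all $G\in\R^k$ and $j_0\in\R^n$
\[
\Ws(\mathbf Z)\le\max_{s,l}\big\{(p_s-p_l)\cdot(j_l-j_0)+G_l-G_s\big\}.
\]
In particular $\Ws(\mathbf Z)\le2\max_{s,l}|p_s\cdot(j_l-j_0)|$.
\item[(c)] If $q_l=0$ and $p_s\cdot j_l=0$ for all $s,l$, then $\Ws(\mathbf Z)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H=h(p)-V(m)$ be admissible, and let $h^*$ be the Legendre transform of $h$. We have
\[
-c(Z_H(p',m')-Z)=m'\big[h(p')+\nabla h(p')\cdot(p-p')\big]+j\cdot(p'-p)-mh(p')-(V(m')+q)(m'-m).
\]
The bracket is at most $h(p)$, so
\begin{equation}\label{gap}
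D_H(Z)\le\big[mh(p)+mh^*(j/m)-p\cdot j\big]+\sup_{m'>0}\,(m'-m)\big(h(p)-q-V(m')\big).
\end{equation}
The right hand side is finite and continuous near any state with $h(p)-q<\sup V$. Taking
$h=\frac12|p|^2$ and $V=R\tanh m$ with $R$ large proves (a).

Let $h_0$ be a Lipschitz convex function and $\delta>0$. Mollify
\begin{equation}\label{extend}
\tfrac\vartheta2|p|^2+\max\big\{h_0(p),\tfrac{1-\vartheta}2|p|^2-R\big\}
\end{equation}
with an even kernel of small support, taking $\vartheta>0$ small and $R$ large. This gives a smooth
$h$ such that $D^2h>0$, $h-\frac12|p|^2$ is bounded, $h\ge h_0$ and
$h(p_l)\le h_0(p_l)+\delta$ for all $l$. In particular $h^*\le h_0^*$.

For (b) we may assume $j_0=0$, after replacing $G_l$ by $G_l+j_0\cdot p_l$. Let $\mu$ be the common
density and $\mu h_0(p)=\max_l\{j_l\cdot(p-p_l)+G_l\}$. Then
$\mu h^*(j_s/\mu)\le j_s\cdot p_s-G_s$. Hence the bracket in \eqref{gap} at $Z_s$ is at most
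$\mu h_0(p_s)-G_s+\mu\delta$. With $V(m')=R\tanh(R(m'-\mu))$, the last term of \eqref{gap} tends to
$0$ as $R\to\infty$.

For (c) take $h_0(p)=\max_lp\cdot j_l/m_l$ and $V(m')=2\delta+\delta\tanh m'$. Then
$0\le h(p_l)\le\delta$ and $h^*(j_l/m_l)\le0$, so the right hand side of \eqref{gap} at $Z_l$ is at
most $4\delta m_l$.
\end{proof}

\begin{lemma}\label{lem:fit}
Consider $k$ fields whose states satisfy $\int_{\T^n}W(\mathbf Z(y))\,dy<\delta$. Then there is an
admissible $H$ such that
\[
c\big(\bar Z(z)-[Z_l]\big)\ge-\delta\qquad\text{for all }z\in\OO,\ l=1,\dots,k .
\]
If the assumption holds for $\Ws$, then $H$ can be taken separated.
\end{lemma}

\begin{proof}
Being finite and upper semicontinuous, $W$ is bounded on compact sets. Mollifying the $F_l$ does
not change the means and, by Fatou's lemma, preserves the assumption if the kernel is concentrated
enough. So we may suppose that $\mathbf Z$ is continuous. Choose a continuous function
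$\omega>W(\mathbf Z(\cdot))$ with $\int\omega<\delta$.

Every point of $\T^n$ has a neighbourhood on which $D_{H_i}(Z_l(y))<\omega(y)$ for all $l$, for one
admissible $H_i$ independent of $y$. With a finite smooth partition of unity subordinate to these
neighbourhoods, set $H=\sum_i\varphi_i(y)H_i(p,m)$. Then $H$ is admissible, and it is separated if
the $H_i$ are. Since $c(Z_H(z')-Z)$ is affine in $H$, we have
\[
c\big(Z_H(y;z')-Z_l(y)\big)\ge-\omega(y)\qquad\text{for all }y\in\T^n,\ z'\in\OO .
\]
Take $z'=(P+\nabla u(y),m(y))$, where $(u,m)$ solves \eqref{cell} for $z$. Integrate and use
\eqref{divcurl}.
\end{proof}

The following lemma is the only place where non-separated Hamiltonians are needed. We write
$\mathcal Rp=p^1e_2-p^2e_1$.

\begin{lemma}\label{lem:hall}
Let $Q$ be an open box, $v_1,\dots,v_k\in C^\infty(\bar Q)$, $q_1,\dots,q_k,g\in\R$ and
$\mu,\delta>0$. There are $\sigma_l\in C_c^\infty(Q)$ with $|\sigma_l|\le\min\{\delta,\mu/2\}$, and
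a divergence free $B\in C_c^\infty(Q;\R^n)$, such that the states
\[
Z_l=(\nabla v_l,\ \mu+\sigma_l,\ g\mathcal R\nabla v_l+B-\nabla\sigma_l,\ q_l+\Delta v_l)
\]
satisfy $\int_QW(\mathbf Z)\le\delta$.
\end{lemma}

\begin{proof}
Replacing $H(p,m)$ by $H(p,m/\mu)$ multiplies $m$, $j$ and $W$ by $\mu$, so we assume $\mu=1$.

{\bf A linear model.} Fix $\theta>0$, and $\kappa>0$ with $\kappa g^2\le\theta/4$. Define a vector
$w$, a symmetric matrix $A$ and a linear map $L$ of $\zeta=(p,t)\in\R^{n+1}$ by
\begin{gather*}
w=-2e_1+2\kappa ge_2,\qquad Ap\cdot p=\theta|p|^2-2gp^1p^2+(p^1)^2/\kappa,\\
L(p,t)=\big(Ap+t(w+e_1),\ \kappa t-p^1\big).
\end{gather*}
With $r=\kappa t-p^1$ we compute
\[
\mathcal Q(\zeta):=L\zeta\cdot\zeta=Ap\cdot p+t\,w\cdot p+\kappa t^2
=\theta|p|^2+\frac{r^2}\kappa+2gp^2r\ge\frac\theta2|p|^2+\frac{r^2}{2\kappa}.
\]
So $\mathcal Q$ is positive definite, that is, $A>0$ and $|A^{-1/2}w|^2<4\kappa$. Let
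$\mathcal Q^*(\omega)=\max_\zeta\{\omega\cdot\zeta-\mathcal Q(\zeta)\}$. Then
\begin{equation}\label{lin}
L(p,p^1/\kappa)=(\theta p+g\mathcal Rp,0),\qquad\mathcal Q^*(-\theta p,0)\le\tfrac\theta2|p|^2 .
\end{equation}

{\bf The Hamiltonian.} Let $R>0$. Take a smooth bounded $\beta:\R\to\R$ such that $\beta(t)=t$ for
$|t|\le R$, $0<\beta'\le1$, and $t\beta'(t)$ is bounded. Truncating $w\cdot p$ from above and below
by cones and mollifying, we find $\psi_1\in C_c^\infty(\R^n)$ equal to $w\cdot p$ near $0$, with
$|A^{-1/2}\nabla\psi_1|\le|A^{-1/2}w|$. Put $\psi(p)=M\psi_1(p/M)$. For $M$ large, $\psi=w\cdot p$
on $\{|p|\le R\}$, and $\beta D^2\psi$ is as small as we wish.

For $\Lambda>0$, let $h_\Lambda$ be smooth, with $D^2h_\Lambda>0$ and $h_\Lambda-\frac12|p|^2$
bounded, and equal to $\frac12Ap\cdot p+\Lambda p^1$ on a ball containing $\supp\psi$. To obtain
it, mollify \eqref{extend}, where $h_0$ is a Lipschitz convex function equal to
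$\frac12Ap\cdot p+\Lambda p^1-\frac\vartheta2|p|^2$ on a larger ball, and subtract a constant. Set
\[
H_\Lambda(p,m)=h_\Lambda(p)+\beta(t)\big(\psi(p)-\kappa\Lambda\big),\qquad t=\Lambda(m-1).
\]
Condition (H1) is clear, and so is (H2) outside $\supp\psi$. On $\supp\psi$, (H2) amounts to
\[
m\beta'(t)\,\big|(A+\beta D^2\psi)^{-1/2}\nabla\psi\big|^2<4(\kappa-\psi/\Lambda).
\]
Since $m\beta'(t)=(1+t/\Lambda)\beta'(t)\le1+C/\Lambda$, this holds if we choose first $M$ and then
$\Lambda$ large.

{\bf Estimate of $D_{H_\Lambda}$.} To a state $Z=(p,m,j,q)$ we associate
$\zeta=(p,\Lambda(m-1))$ and $\omega=(j-\Lambda e_1,-q/\Lambda)$. In these variables
\[
c(Z_{H_\Lambda}(z')-Z)=(L_\Lambda(\zeta')-\omega)\cdot(\zeta'-\zeta),\qquad
L_\Lambda:=\big(m\nabla_pH_\Lambda-\Lambda e_1,\ -H_\Lambda/\Lambda\big).
\]
The map $L_\Lambda$ is monotone on $\{t>-\Lambda\}$, and $L_\Lambda=L+O(1/\Lambda)$ on
$\{|\zeta|\le R\}$. Let $(\zeta,\omega)$ range in a fixed bounded open set, and take $R$ large
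depending on this set. For $|\zeta'-\zeta|\le R/2$,
\[
(L_\Lambda(\zeta')-\omega)\cdot(\zeta'-\zeta)
=\mathcal Q(\zeta'-\zeta)-(\omega-L\zeta)\cdot(\zeta'-\zeta)+O(1/\Lambda).
\]
This is positive on the sphere $|\zeta'-\zeta|=R/2$. By monotonicity along the rays from $\zeta$,
the left hand side remains positive outside the sphere. Hence, uniformly on the chosen set,
\begin{equation}\label{halldef}
D_{H_\Lambda}(Z)\le\mathcal Q^*(\omega-L\zeta)+O(1/\Lambda).
\end{equation}

{\bf Conclusion.} Take $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$. Let
$B_1=-\mathcal R\nabla(y_2\tilde\chi)$, where $\tilde\chi\in C_c^\infty(Q)$ equals $1$ near
$\supp\chi$. Then $\dv B_1=0$, and $B_1=e_1$ on $\supp\chi$. Set
\[
B=\Lambda B_1,\qquad\sigma_l=\frac{\chi\,\partial_1v_l}{\kappa\Lambda}.
\]
On $\supp\chi$ we have $\zeta_l=(\nabla v_l,\chi\partial_1v_l/\kappa)$ and
$\omega_l=(g\mathcal R\nabla v_l,0)+O(1/\Lambda)$. For large $\Lambda$ these points lie in a bounded
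set independent of $\chi$. So \eqref{halldef} gives $W\le C_\theta+O(1/\Lambda)$ there. On
$\{\chi=1\}$, \eqref{lin} improves this to $W\le C\theta+O(1/\Lambda)$. Outside $\supp\chi$ the
densities coincide, and Lemma \ref{lem:sep}(b) with $j_0=B$ gives $W\le C$. Therefore
\[
\int_QW(\mathbf Z)\le C\theta+C_\theta\,|Q\setminus\{\chi=1\}|+O(1/\Lambda),
\]
where $C$ does not depend on $\theta$, and $C,C_\theta$ do not depend on $\chi$. We choose
$\theta$, $\chi$ and $\Lambda$ in this order.
\end{proof}

\subsection{Elementary devices}

Fix $\mu>0$ and $\mathbf q=(q_1,\dots,q_k)$. A \emph{device} in a closed box
$\mathcal B\subset\R^n$ consists of
\begin{itemize}
\item a smooth map $v=(v_1,\dots,v_k)$ defined near $\mathcal B$;
\item functions $\sigma_l>-\mu$, smooth and compactly supported in the interior of $\mathcal B$;
\item bounded vector fields $F_l$ which vanish outside $\mathcal B$;
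\item finitely many disjoint closed boxes $T_a\subset\mathcal B$, called \emph{terminals}, which
reach the top face of $\mathcal B$ (the one where $y_2$ is largest).
\end{itemize}
We require that near $T_a$ the $\sigma_l$ vanish and $v$ equals a constant $x^a\in\R^k$, the
\emph{voltage} of the terminal. We also require that $\dv F_l$, computed in $\R^n$, is a bounded
function supported in $\bigcup_aT_a$. The \emph{current} delivered at $T_a$ is the vector
$I^a\in\R^k$ with $I^a_l=-\int_{T_a}\dv F_l$. Note that $\sum_aI^a=0$.

The \emph{mass} of the device is the vector $(\int\sigma_l)_l$. Its \emph{moment} is the matrix
$M_{sl}=\sum_ax^a_sI^a_l$. Its \emph{cost} is $\int_{\mathcal B}W(\mathbf Z)$, where
$Z_l=(\nabla v_l,\mu+\sigma_l,F_l-\nabla\sigma_l,q_l+\Delta v_l)$.

\begin{lemma}\label{lem:dev}
For every $\delta>0$ the following devices exist, with cost at most $\delta$. For the first three,
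the cost may be computed with $\Ws$.
\begin{itemize}
\item[(V)] {\rm Valve.} Let $x,x',f\in\R^k$ and $d=x'-x$, with $(f_s-f_l)(d_s-d_l)\ge0$ for all
$s,l$. The voltages are $x,x'$, the currents are $-f,f$, and the mass is zero. The box is any cube.
\item[(R)] {\rm Reservoir.} Let $f\in(0,\infty)^k$, $r>0$ and $\kappa_0=r^2/32$. The voltages are
$0,\kappa_0\mathbf q,0$, the currents are $-f/2,f,-f/2$, and the mass is $\kappa_0f$. The box is a
cube of side $r$.
\item[(L)] {\rm Lever.} Let $x,x',f\in\R^k$ and $\tau\in(0,1)$. The voltages are
$x,(1-\tau)x+\tau x',x'$, the currents are $-(1-\tau)f,f,-\tau f$, and the mass has norm at most
$\delta$. The box is any sufficiently small cube.
\item[(G)] {\rm Gyrator.} Let $x^1,\dots,x^N\in\R^k$, $x^0=x^N$ and $g>0$. The voltages are $x^a$,
the currents are $g(x^a-x^{a-1})$, and the mass has norm at most $\delta$. The box can be taken as
small as we wish.
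\end{itemize}
\end{lemma}

\begin{proof}
{\bf Valve.} On $[0,r]^n$ set $\sigma_l=0$, $v=x+\varphi(y_1)d$ and $F_l=f_l\lambda(y_1)e_1$. Here
$\varphi$ is smooth and nondecreasing, equal to $0$ for $y_1\le r/3$ and to $1$ for $y_1\ge2r/3$.
The function $\lambda$ is continuous and piecewise affine, equal to $r^{1-n}$ on $[r/4,3r/4]$ and
to $0$ at $0$ and $r$. The terminals are $\{y_1\le r/4\}$ and $\{y_1\ge3r/4\}$. The points
$(d_l,f_l)$ form a monotone subset of $\R^2$, so $f_l\in\partial\Gamma(d_l)$ for some convex
$\Gamma:\R\to\R$. Lemma \ref{lem:sep}(b) with $G_l=\varphi'\lambda\Gamma(d_l)$ gives $\Ws=0$.

{\bf Reservoir and lever.} We work in $[0,r]^n$ and write $y=(y_1,y')$. Let $x^0,x^1,x^2$ be the
three voltages, and let $\tau=1/2$ for the reservoir. Put $t_0=r/4$, $t_2=3r/4$ and
$t_1=(1-\tau)t_0+\tau t_2$. Let $S_0\ge0$ be the compactly supported tent function with
$S_0''=(1-\tau)\delta_{t_0}-\delta_{t_1}+\tau\delta_{t_2}$. Its integral is
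$\kappa_\tau=\tau(1-\tau)r^2/8$, which is $\kappa_0$ for $\tau=1/2$. Let $S$ be its mollification at
a small scale $\eta$. Let $X:\R\to\R^k$ solve $X''=-\mathbf q$, $X(t_0)=x^0$, $X(t_2)=x^2$. Then
\begin{equation}\label{sag}
X(t_1)=(1-\tau)x^0+\tau x^2+\kappa_\tau\mathbf q .
\end{equation}
Let $\tilde X$ be smooth and equal to $x^a$ near $[t_a-\eta,t_a+\eta]$, for $a=0,1,2$.

Take a smooth probability density $\omega(y')\le Cr^{1-n}$, compactly supported in $(0,r)^{n-1}$
and in $\{r/8<y_2<r/4\}$. Let $\omega^+$ be its translate by $5r/8$ in the variable $y_2$, and let
$\Theta=\int_{-\infty}^{y_2}(\omega-\omega^+)\,dy_2\ge0$. Let $\chi(y_2)$ be smooth and
nondecreasing, equal to $0$ for $y_2\le r/2$ and to $1$ for $y_2\ge5r/8$. Define
\begin{gather*}
v=X(y_1)+\chi(y_2)\big(\tilde X(y_1)-X(y_1)\big),\qquad
\sigma_l=f_lS(y_1)\omega(y')+\sigma_*,\\
F_l=f_l\big(S'\omega\,e_1-S''\Theta\,e_2\big).
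\end{gather*}
For the reservoir $\sigma_*=0$. For the lever, $\sigma_*\ge0$ is a cutoff function supported in the
interior of the lower half of the cube. It equals its maximum $|f|\max(S\omega)$ near
$\supp(S\omega)$. In both cases $\sigma_l\ge0$. The mass is $\kappa_0f$ for the reservoir and
$O(r^2)$ for the lever. Since $\dv F_l=f_lS''\omega^+$, the terminals
$T_a=\{|y_1-t_a|\le\eta,\ y_2\ge3r/4\}$ have the required voltages and currents.

Where $S\omega>0$ we have $\nabla v_s=X_s'e_1$, $q_l+\Delta v_l=0$ and
$(F_l-\nabla\sigma_l)\cdot e_1=0$. So $\Ws=0$ there, by Lemma \ref{lem:sep}(c). Where $S\omega=0$,
also $\nabla(S\omega)=0$ and the densities coincide. Lemma \ref{lem:sep}(b) with
$j_0=-\nabla\sigma_*$ then gives $\Ws\le2|f|\,\chi'\Theta\,|S''|\,|\tilde X-X|$. As
$\int\chi'\Theta\,dy'\le1$ and $\int|S''|\le2$, the cost is at most
\[
4|f|\max_a\sup_{|t-t_a|\le\eta}|X(t)-x^a| .
\]
By \eqref{sag}, as $\eta\to0$ this tends to $0$ for the reservoir and to
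$4\kappa_\tau|f||\mathbf q|=O(r^2)$ for the lever.

{\bf Gyrator.} We give the formulas on $[0,N]\times[0,2]\times[0,1]^{n-2}$. They are carried to a
small box by $v\mapsto v(\cdot/r)$ and $F\mapsto r^{1-n}F(\cdot/r)$, which preserves voltages and
currents. Let $\varphi$ be smooth and nondecreasing, equal to $0$ for $t\le1/8$ and to $1$ for
$t\ge3/8$. Put
\[
X(t)=x^0+\sum_{a=1}^N\varphi(t-a+1)(x^a-x^{a-1}),\qquad\tilde X(t)=X(t-\tfrac12),
\]
and $v=x^0+\varphi(y_2)(X(y_1)-x^0)$. Define
\[
F_l=\begin{cases}
g\mathcal R\nabla v_l,&0<y_2<1,\\
g(X_l-\tilde X_l)(y_1)\,e_1+g(2-y_2)X_l'(y_1)\,e_2,&1<y_2<2 .
\end{cases}
\]
The normal component of $F_l$ vanishes on the boundary of the box and is continuous across
$\{y_2=1\}$. The divergence is $0$ in the lower half and $-g\tilde X_l'$ in the upper half. Hence
the terminals $T_a=\{a-\frac38\le y_1\le a-\frac18,\ y_2\ge1\}$ have the required voltages and
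currents.

In the upper half we take $\sigma_l=0$. At a point with $a-1\le y_1\le a$, and with
$d=x^a-x^{a-1}$, we have $\nabla v_s\cdot F_l=\lambda d_sd_l$ for some $\lambda\ge0$. So $W=0$
there, by Lemma \ref{lem:sep}(b) with $G_l=\lambda d_l^2/2$. In the lower half, after the
rescaling, $F_l=gr^{2-n}\mathcal R\nabla v_l$. There we take the $\sigma_l$ of Lemma
\ref{lem:hall} and add $B$ to every $F_l$. This does not change the currents.
\end{proof}

\subsection{Connecting the devices}

From now on the reservoir has side $1/(4n)$, so that $\kappa_0$ is a fixed number.

\begin{lemma}\label{lem:net}
Let $n\ge2$ and $P_l,J_l\in\R^n$ for $l=1,\dots,k$. Consider one reservoir, of mass $\kappa_0f$,
and finitely many valves and gyrators. Assume that the sum of their moments is the matrix
$(P_s\cdot J_l)_{s,l}$. Then for every $\delta>0$ there are $k$ fields such that
\[
[Z_l]=(P_l,\alpha_l',J_l,q_l),\qquad|\alpha'_l-\mu-\kappa_0f_l|\le\delta,\qquad
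\int_{\T^n}W(\mathbf Z)<\delta .
\]
If there are no gyrators, $W$ may be replaced by $\Ws$.
\end{lemma}

\begin{proof}
Write $\mathbf P^i=(P_1^i,\dots,P_k^i)$ and $\mathbf J^i=(J_1^i,\dots,J_k^i)$ for $i=1,\dots,n$.

{\bf Balancing the currents.} For each $l$, consider the signed measure on $\R^k$
\[
\pi_l=\sum_{\text{all terminals}}I_l^a\,\delta_{x^a}
+\sum_{i=1}^nJ_l^i\,(\delta_{-\mathbf P^i}-\delta_0).
\]
It has zero mass and, by assumption, zero first moment. So it annihilates affine functions. On the
other hand, a function on $\R^k$ which is annihilated by all the measures
$\delta_{(1-\tau)x+\tau x'}-(1-\tau)\delta_x-\tau\delta_{x'}$ is affine. By linear duality, $-\pi_l$
is a finite linear combination of these measures. Each term of the combination is delivered by a
lever whose vector $f$ has only its $l$-th component different from zero. After adding these
levers, we have $\pi_l=0$ for all $l$.

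{\bf The wires.} Assign to the devices disjoint closed balls in the open unit cube. For each
$x\in\R^k$ which is the voltage of a terminal, or is one of
$0,-\mathbf P^1,\dots,-\mathbf P^n$, choose a point $o_x$ of the open cube outside the balls. We
call it a \emph{node} of voltage $x$. Join each terminal $T_a$ to $o_{x^a}$ by an arc, called a
\emph{wire}, with voltage $x^a$ and current $I^a$ directed towards the node. The wire starts on the
top face of the box and does not otherwise meet any box.

For each $i$ we add a long wire with current $\mathbf J^i$. It goes from $o_0$ to a point of the
face $\{y_i=1\}$ with voltage $0$. It continues from the opposite point of $\{y_i=0\}$ to
$o_{-\mathbf P^i}$ with voltage $-\mathbf P^i$. No other wire meets the boundary of the cube. The
condition $\pi_l=0$ says that the currents balance at every node.

If $n\ge3$, the wires can be chosen to meet only at nodes. If $n=2$, we can arrange that, apart
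from the nodes, they meet only at finitely many transversal double points, inside the square and
outside the balls.

{\bf Removing the crossings when $n=2$.} Take a small disc around a crossing. Call
$\mathsf W,\mathsf N,\mathsf E,\mathsf S$, in cyclic order, the points where the two wires meet its
boundary. One wire has voltage $x$ and carries $I$ from $\mathsf W$ to $\mathsf E$. The other has
voltage $x'$ and carries $I'$ from $\mathsf S$ to $\mathsf N$. Erase the wires inside the disc. Make
the four points into nodes, and make the centre a node of voltage $(x+x')/2$.

In each of the sectors $\mathsf{WN}$, $\mathsf{NE}$, $\mathsf{ES}$ place a lever with $\tau=1/2$.
Join its end terminals to the two adjacent boundary nodes and its middle terminal to the centre.
This needs no crossing, since exchanging $x$ and $x'$ in (L) reverses the cyclic order of the
terminals. Give the three levers the vectors $f=2I$, $-2(I+I')$ and $2I'$, respectively. Together
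they deliver $-I$ at $\mathsf W$, $I$ at $\mathsf E$, $-I'$ at $\mathsf S$, $I'$ at $\mathsf N$ and
$0$ at the centre. So the currents still balance at every node.

{\bf The fields.} The finite list of devices, with all voltages and currents, is now fixed. By Lemma
\ref{lem:dev} we realize them so that the total cost, and the total mass of the devices other than
the reservoir, are less than $\delta$. This may require shrinking the levers. Their wires are then
prolonged inside their balls without new crossings.

The devices and the voltages of the wires define $v$ near the boxes and the wires, consistently
with the rule $v(y+e_i)=v(y)+\mathbf P^i$. We extend $v$ smoothly to $\R^n$, keeping this rule. We
let $m_l$ be the periodic function equal to $\mu+\sigma_l$ in the boxes and to $\mu$ elsewhere.

To define the fluxes we work in $\R^n$, where the second half of the $i$-th long wire is translated
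by $e_i$. We use the following consequence of Bogovskii's theorem \cite[Section III.3]{ga}: a
bounded function with zero integral and compact support in a connected open set $O$ is the
divergence of a bounded vector field with compact support in $O$.

At each node $o$ fix a smooth probability density $\beta_o$ supported very close to $o$. For each
wire, let $O$ be a connected neighbourhood of the wire, and of its terminal if it has one, on which
$\nabla v=0$ and $m_l=\mu$. To a wire carrying $I$ from a node $o$ to a node $o'$ we associate
vector fields supported in $O$ with divergence $I_l(\beta_o-\beta_{o'})$. If the wire starts at a
terminal, we replace $I_l\beta_o$ by the restriction of $-\dv F_l$ to that terminal. If it crosses
$\{y_i=1\}$, we replace $\beta_{o'}$ by $\beta_{o'}(\cdot-e_i)$.

Let $F_l^0$ be the sum of these vector fields and of those of the devices. Since the currents
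balance,
\[
\dv F_l^0=\sum_{i=1}^nJ_l^i\big(\beta^i-\beta^i(\cdot-e_i)\big)
\]
for some probability densities $\beta^i$. So the periodization of $F^0_l$ is divergence free, and
its mean is $\int F_l^0=-\int y\,\dv F_l^0=J_l$. We take it as the flux of the $l$-th field.

In the sets $O$ the densities coincide and $\nabla v=0$. Outside these sets and the boxes, the
densities coincide and the fluxes vanish. In both regions $\Ws=0$ by Lemma \ref{lem:sep}(b). Hence
$\int_{\T^n}W(\mathbf Z)$ is at most the total cost of the devices.
\end{proof}

\begin{proposition}\label{prop:interp}
Let $n\ge2$. Let $Z_l=(P_l,\alpha_l,J_l,q_l)$, $l=1,\dots,k$, be states with $c(Z_s-Z_l)>0$ for
$s\ne l$, and set $a_{sl}=P_s\cdot J_l-q_s\alpha_l$. For every $\delta>0$ there are an admissible
$H$ and states $Z_l'$ such that
\[
|Z_l'-Z_l|\le\delta,\qquad c(\bar Z(z)-Z_l')\ge-\delta\qquad\text{for all }z\in\OO\text{ and all }l .
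\]
Moreover $H$ can be taken separated if there is $G\in\R^k$ with
\begin{equation}\label{cyc}
a_{sl}-a_{ll}\le G_s-G_l\qquad\text{for all }s,l .
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:net} and \ref{lem:fit}, it suffices to list devices with the right mass and
moments. Fix $0<\mu<\min_l\alpha_l$. Take the reservoir with $\kappa_0f_l=\alpha_l-\mu$. Its moment
is $q_s(\alpha_l-\mu)$.

For $G,d^1,\dots,d^k\in\R^k$ to be chosen, take $k+1$ valves, all with $x=0$. The first has
$x'=G+\mu\mathbf q$ and $f=(1,\dots,1)$. Its moment is $G_s+\mu q_s$. For $l=1,\dots,k$ we take one
with $x'=d^l$ and with $f$ the $l$-th basis vector of $\R^k$. These $k$ valves exist provided that
\begin{equation}\label{valve}
d_l^l\ge d_s^l\qquad\text{for all }s,l,
\end{equation}
and their total moment is $d^l_s$. If $E$ is the total moment of the gyrators, the assumption of
Lemma \ref{lem:net} reads
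\begin{equation}\label{balance}
d_s^l=a_{sl}-G_s-E_{sl}.
\end{equation}
We use \eqref{balance} as the definition of $d^l$, and it remains to ensure \eqref{valve}. If
\eqref{cyc} holds we use no gyrators. Then $E=0$, and \eqref{valve} is exactly \eqref{cyc}.

In general, let $G_s=a_{ss}/2$ and $C_{sl}=(a_{sl}-a_{ls})/2$. For each $(i,j)$ with $C_{ij}>0$,
take the boundary of a unit square in the plane of the coordinates $x_i,x_j$ of $\R^k$, oriented so
that $\oint x_i\,dx_j=1$. Divide each side into $\nu$ equal steps, and use the division points as
the voltages of a gyrator with $g=C_{ij}$. The nonzero entries of its moment
$g\sum_ax^a_s(x^a_l-x_l^{a-1})$ are
\[
M_{ij}=g,\qquad M_{ji}=-g,\qquad M_{ii}=M_{jj}=g/\nu .
\]
Therefore $E_{sl}=C_{sl}+O(1/\nu)$. For $s\neq l$, \eqref{balance} gives
\[
d^l_l-d^l_s=\tfrac12(a_{ll}+a_{ss}-a_{sl}-a_{ls})+O(1/\nu)=\tfrac12c(Z_s-Z_l)+O(1/\nu),
\]
which is positive for $\nu$ large.
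\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}

Necessity follows from Proposition \ref{prop:cell}, because locally uniform limits of monotone
pairs are monotone, and those of potential pairs are potential.

Let $(H^*,b^*)$ be monotone. Replacing it by $(H^*-\eta\alpha,\ b^*+\eta P/\alpha)$ adds
$\eta|z-z'|^2$ to $c(Z^*(z)-Z^*(z'))$ and preserves the existence of a potential. Since we can let
$\eta\to0$ afterwards, we may assume $c(Z^*(z)-Z^*(z'))>0$ for $z\ne z'$. Let $(z_l)$ be a dense
sequence of distinct points of $\OO$, and $Z_l=Z^*(z_l)=(P_l,\alpha_l,J_l,q_l)$.

If the pair has a potential $\Phi$, put $G_l=\Phi(z_l)-q_l\alpha_l$. Concavity in $\alpha$ and
convexity in $P$ give
\[
G_s\ge\Phi(P_s,\alpha_l)-q_s\alpha_l\ge\Phi(z_l)+J_l\cdot(P_s-P_l)-q_s\alpha_l=G_l+a_{sl}-a_{ll},
\]
which is \eqref{cyc}. Let $H_k$ be given by Proposition \ref{prop:interp} for $Z_1,\dots,Z_k$ and
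$\delta=1/k$. It is separated in the potential case.

Write $\mathcal A=(\alpha b^*,-H^*)$ and $\mathcal A_k=(\alpha\bar b_k,-\bar H_k)$. To prove locally
uniform convergence, it is enough to show that $w_k:=\mathcal A_k(z^k)\to\mathcal A(z)$ whenever
$z^k\to z\in\OO$. For fixed $l$ and $k\to\infty$,
\[
\big(w_k-\mathcal A(z_l)+o(1)\big)\cdot\big(z-z_l+o(1)\big)\ge-1/k .
\]
If $|w_k|\to\infty$ along a subsequence, a limit $e$ of $w_k/|w_k|$ satisfies $e\cdot(z-z_l)\ge0$
for all $l$, which contradicts density. So $(w_k)$ is bounded. By density and continuity, any
limit point $w$ satisfies $(w-\mathcal A(z'))\cdot(z-z')\ge0$ for all $z'\in\OO$. Taking $z'=z+te$
with $e$ arbitrary and $t\to0^+$, we get $w=\mathcal A(z)$. \qed

\section{A restriction in dimension one}\label{s:1d}

On the line a comparison principle holds for the densities, and part of the MFG structure is
retained.

\begin{proposition}\label{prop:1d}
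Let $n=1$ and let $H$ be admissible. Let $z_i=(P_i,\alpha_i)$, $i=1,2$, be such that
$\alpha_1\bar b(z_1)=\alpha_2\bar b(z_2)$ and $\bar H(z_1)<\bar H(z_2)$. Then
\begin{equation}\label{1d}
\bar b(z_1)\,(P_2-P_1)\le\bar H(z_2)-\bar H(z_1).
\end{equation}
Consequently the elliptic potential pair $H^*=P-\alpha$, $\alpha b^*=P+\alpha+3$ is not a locally
uniform limit of effective operators, and both parts of Theorem \ref{thm:main} fail for $n=1$.
\end{proposition}

\begin{proof}
Let $J$ be the common value of $\alpha_i\bar b(z_i)$, and $\lambda=\bar H(z_2)-\bar H(z_1)>0$. With
$p_i=P_i+u_i'$, the cell problem reads
\[
p_i'=H(y,p_i,m_i)-\bar H(z_i),\qquad m_i'=J-m_iH_p(y,p_i,m_i).
\]
If $Z_1,Z_2$ are the corresponding states, then
\[
\big((p_2-p_1)(m_2-m_1)\big)'=-c(Z_2-Z_1)-\lambda(m_2-m_1).
\]
The right hand side is negative on $\{m_2>m_1\}$. The left hand side has zero integral over each
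component of this set. Hence $m_2\le m_1$. Since $H$ is decreasing in $m$ and convex in $p$,
\[
(p_2-p_1)'+\lambda\ge H(y,p_2,m_1)-H(y,p_1,m_1)\ge H_p(y,p_1,m_1)(p_2-p_1).
\]
Multiplying by $m_1$ and integrating, we get $\alpha_1\lambda\ge J(P_2-P_1)$, which is \eqref{1d}.

The given pair has potential $\frac12P^2+P\alpha-\frac12\alpha^2+3P$, and
$c(Z^*(z)-Z^*(z'))=|z-z'|^2$. Suppose that $(\bar H_k,\bar b_k)$ converges to it locally uniformly.
Let $z_1=(1,2)$. By the intermediate value theorem there are $P_2^k\to2$ with
$\bar b_k(P_2^k,1)=2\bar b_k(z_1)$ for large $k$. Applying \eqref{1d} with $z_2=(P_2^k,1)$ and
letting $k\to\infty$, we get $3\le2$.
\end{proof}

\section{Convergence to prescribed solutions}\label{s:conv}

We now turn to the evolution problem. We write $Q=\T^n\times(0,T)$, and $|\cdot|$ also denotes the
total variation of a measure.

\begin{theorem}\label{thm:conv}
Let $n\ge2$, let $(H^*,b^*)$ be an elliptic pair, let $K\subset\OO$ be compact and let $\eta>0$.
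There is an admissible $H$, separated if the pair is potential, with the following property.

Let $T>0$ and let $(u^0,m^0)$ be any smooth solution on $\bar Q$ of
\[
-u^0_t+H^*(\nabla u^0,m^0)=0,\qquad m^0_t-\dv\big(m^0b^*(\nabla u^0,m^0)\big)=0,
\]
such that $(\nabla u^0,m^0)$ takes its values in $K$. Let $(u^\e,m^\e)$ solve \eqref{sys} with
$u^\e(\cdot,T)=u^0(\cdot,T)$ and $m^\e(\cdot,0)=m^0(\cdot,0)$. Then $u^\e$ is relatively compact in
$L^2(Q)$, $m^\e$ is bounded in $L^1(Q)$, and every limit point $(\hat u,\hat m)$ as $\e\to0$, with
$\hat m$ a weak limit of measures, satisfies
\[
\operatorname*{ess\,sup}_{0<t<T}\|\hat u(\cdot,t)-u^0(\cdot,t)\|_{L^1(\T^n)}
+|\hat m-m^0|(\bar Q)\le\eta T .
\]
\end{theorem}

The proof is given in Section \ref{ss:conv}. It uses only finitely many solutions of the cell
problem.

\subsection{Choice of the Hamiltonian and a priori estimates}

We apply Theorem \ref{thm:main} to a slightly corrugated version of the target. The effective graph
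then surrounds the graph of $Z^*$.

\begin{lemma}\label{lem:corr}
There are $\gamma,C_0>0$, depending only on the pair and on $K$, such that the following holds for
every small $h>0$. There are an admissible $H$, separated if the pair is potential, and a finite
set $\mathcal S\subset\OO$, such that for all $z\in K$ and $Y\in\R^{2n+2}$ some $z'\in\mathcal S$
satisfies
\[
\langle Y,\bar Z(z')-Z^*(z)\rangle\ge\gamma h|Y|,\qquad|c(\bar Z(z')-Z^*(z))|\le C_0h^2 .
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\OO)$ be equal to $1$ on a compact neighbourhood $K'$ of $K$. Put
\[
\psi_h(z)=\theta h^2\chi(z)\sum_{i=1}^{n+1}\sin(\pi z_i/h).
\]
For $h\le1$ we have $|D^2\psi_h|\le C\theta$. By ellipticity we can fix $\theta>0$, independent of
$h$, so that the pair obtained by adding $\nabla\psi_h$ to $(\alpha b^*,H^*)$ is monotone. It is
potential if $(H^*,b^*)$ is. By Theorem \ref{thm:main}, there is $H$ such that $\bar Z$ is within
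$h^2$ of the corresponding map $Z^*+(0,\nabla\psi_h)$ on $K'$. Let
$\mathcal S=K'\cap h\mathbb Z^{n+1}$.

Fix $z\in K$, and consider the points $z'=h\iota$ with $\iota\in\mathbb Z^{n+1}$ and
$|\iota-z/h|_\infty\le3$. They belong to $\mathcal S$ if $h$ is small, and
\[
\bar Z(z')-Z^*(z)=h\,\mathcal T_z\big(\iota-z/h,\ \pi\theta((-1)^{\iota_i})_i\big)+O(h^2).
\]
Here $\mathcal T_z(\zeta,e)=(\zeta,\,D(\alpha b^*,H^*)(z)\zeta+e)$ is a linear isomorphism of
$\R^{2n+2}$, which is bounded together with its inverse for $z\in K$. As $\iota$ varies, the convex
hull of the arguments of $\mathcal T_z$ contains $[-1,1]^{n+1}\times[-\pi\theta,\pi\theta]^{n+1}$.
Indeed they form a product of planar sets, and each of the intervals $z_i/h+[1,3]$ and
$z_i/h-[1,3]$ contains an even and an odd integer. Since $\langle\cdot,\cdot\rangle$ is
nondegenerate, the first inequality holds for one of these points. The second holds for all of
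them.
\end{proof}

Fix $h$ and this $H$. In the next lemma the constants may depend on $H$, $T$ and $(u^0,m^0)$, but
not on $\e$. We set
\[
Z^\e=(\nabla u^\e,m^\e,j^\e,H^\e)=Z_H(x/\e;\nabla u^\e,m^\e),\qquad
Z^0=(\nabla u^0,m^0,j^0,u^0_t)=Z^*(\nabla u^0,m^0),
\]
and $\rho^\e=c(Z^\e-Z^0)$.

\begin{lemma}\label{lem:apriori}
The functions $Z^\e$, $c(Z^\e)$ and $\rho^\e$ are bounded in $L^1(Q)$, and $u^\e$ is relatively
compact in $L^2(Q)$. Moreover
\begin{equation}\label{rho}
\iint_Q\rho^\e=O(\e),\qquad\rho^\e\ge\tfrac12m^0|H^\e|-C(1+m^\e).
\end{equation}
\end{lemma}

\begin{proof}
By (H1) and the maximum principle, $|u^\e|\le C$. The mass of $m^\e$ is constant in time.
Integrating the first equation of \eqref{sys} gives $\iint H^\e\le C$. So, by (H1), $\nabla u^\e$ is
bounded in $L^2$ and $H^\e$ is bounded in $L^1$. Since $u^\e_t=H^\e-\e\Delta u^\e$, the compactness
of $u^\e$ follows from the Aubin--Lions--Simon lemma \cite{si}.

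The equations give $\frac d{dt}\int u^\e m^\e=-\int c(Z^\e)$, so $\iint c(Z^\e)\le C$. By convexity,
\begin{equation}\label{lag}
c(Z^\e)\ge j^\e\cdot\xi-m^\e H(x/\e,\xi,m^\e)\qquad\text{for all }\xi\in\R^n .
\end{equation}
In particular $c(Z^\e)\ge|j^\e|-Cm^\e$, and the remaining $L^1$ bounds follow.

Next,
\[
\frac d{dt}\int(u^\e-u^0)(m^\e-m^0)=-\int\rho^\e+\e\int(u^\e\Delta m^0-m^\e\Delta u^0).
\]
The integral on the left vanishes at $t=0$ and $t=T$, which proves the first part of \eqref{rho}.
For the second, write
\[
\rho^\e=\big[c(Z^\e)-j^\e\cdot\nabla u^0+u^0_tm^\e\big]+\big[m^0H^\e-j^0\cdot\nabla u^\e\big]+c(Z^0).
\]
We use \eqref{lag} with $\xi=\nabla u^0$ in the first bracket, and (H1) in the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}\label{ss:conv}

Along a subsequence, $u^\e\to\hat u$ in $L^2$, while $Z^\e$, $c(Z^\e)$ and $\rho^\e$ converge weakly,
as measures on $\bar Q$, to $\hat Z=(\hat p,\hat m,\hat j,\hat q)$, $\hat c$ and $\hat\rho$. In $Q$
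we have $\hat p=\nabla\hat u$ and $\hat q=\hat u_t$.

{\bf Oscillating test functions.} Fix $z'=(P,\alpha)\in\mathcal S$. Let $(u,m)$ solve \eqref{cell},
and let $F=\nabla m+mH_p$. The state of this solution at $y=x/\e$ is
\[
\tilde Z^\e=\big(P+\nabla w^\e,\ \tilde m^\e,\ F(x/\e)-\e\nabla\tilde m^\e,\
\bar H(z')+\e\Delta w^\e\big),\qquad w^\e=\e u(x/\e),\quad\tilde m^\e=m(x/\e).
\]
By \eqref{strict}, $c(Z^\e)\ge\langle Z^\e,\tilde Z^\e\rangle-c(\tilde Z^\e)$. By \eqref{divcurl},
$c(\tilde Z^\e)$ converges weakly to $c(\bar Z(z'))$. Using $H^\e=u^\e_t+\e\Delta u^\e$ and
$\dv F=0$, we write
\begin{multline*}
\langle Z^\e,\tilde Z^\e\rangle=\big[P\cdot j^\e-\bar H(z')m^\e\big]
+\big[j^\e\cdot\nabla w^\e-\e m^\e\Delta w^\e\big]\\
+\big[\dv\big(u^\e F(x/\e)-\e\tilde m^\e\nabla u^\e\big)-(\tilde m^\e u^\e)_t\big].
\end{multline*}
We pass to the limit in the sense of distributions in $Q$. The first bracket tends to
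$P\cdot\hat j-\bar H(z')\hat m$. The second tends to $0$, as one sees by testing the Fokker--Planck
equation with $\varphi w^\e$, $\varphi\in C_c^\infty(Q)$. By the strong convergence of $u^\e$, the
third tends to $\alpha\bar b(z')\cdot\hat p-\alpha\hat q$. Thus
$\hat c\ge\langle\hat Z,\bar Z(z')\rangle-c(\bar Z(z'))$ in $Q$. Since
$\hat\rho=\hat c-\langle\hat Z,Z^0\rangle+c(Z^0)$, this is the same as
\begin{equation}\label{fitz}
\hat\rho\ge\langle\hat Z-Z^0,\bar Z(z')-Z^0\rangle-c(\bar Z(z')-Z^0)\qquad
\text{as measures in }Q .
\end{equation}

{\bf Conclusion.} Take densities with respect to a measure which dominates $\hat Z$, $\hat\rho$ and
the Lebesgue measure. As $\mathcal S$ is finite, \eqref{fitz} holds almost everywhere for all
$z'\in\mathcal S$ at once. We apply Lemma \ref{lem:corr} pointwise, with $Y$ the density of
$\hat Z-Z^0$, and obtain
\[
\hat\rho(Q)\ge\gamma h\,|\hat Z-Z^0|(Q)-C_0h^2T .
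\]
Let $\Sigma=\T^n\times\{0,T\}$. Since the mass of $m^\e$ is constant in time, $\hat m(\Sigma)=0$. So
\eqref{rho} gives $\hat\rho(\Sigma)\ge\frac12\alpha_K|\hat q|(\Sigma)$, where $\alpha_K>0$ is the
minimum of $\alpha$ on $K$. It also gives $\hat\rho(\bar Q)=0$. Hence
\[
\gamma h\,|\hat Z-Z^0|(Q)+\tfrac12\alpha_K|\hat q|(\Sigma)\le C_0h^2T .
\]
It follows that $|\hat m-m^0|(\bar Q)+|\hat q-u^0_t|(\bar Q)\le C_1hT$, where $C_1$ depends only on
the pair and on $K$. Finally, we pass to the limit in
$u^\e(\cdot,t)=u^0(\cdot,T)-\int_t^T(H^\e-\e\Delta u^\e)$. This yields
$\|\hat u(\cdot,t)-u^0(\cdot,t)\|_{L^1}\le|\hat q-u_t^0|(\bar Q)$ for almost every $t$. The theorem
follows by choosing $h\le\eta/C_1$. \qed

\subsection{Final remarks}

The two parts of Theorem \ref{thm:main} distinguish two kinds of congestion models. For a monotone
potential pair, \eqref{eff} is formally the optimality system of a convex mean field control
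problem. So for $n\ge2$ all such control systems are limits of competitive games with separated
Hamiltonians. On the other hand, a smooth potential pair with $b^*=\nabla_PH^*$ has
$\partial_\alpha b^*=0$. Hence a monotone congestion game such as $H^*=|P|^2/(2\alpha)-\alpha$,
$b^*=P/\alpha$, is not a limit of separated games.

Some questions remain open. We have not identified the closure for $n=1$. Nor have we identified
the closure of the special family $\frac12|p|^2-V(y,m)$ of \cite{cdm}. It is strictly smaller than
the class in Theorem \ref{thm:main}(ii), because the substitution $v\mapsto-v-2\log m$ shows that
$\bar H$ is then even in $P$. Finally, our construction gives no uniform bounds on the
approximating Hamiltonians, and we do not know the closure when such bounds are imposed.

\begin{thebibliography}{99}
\bibitem{be} V. Belevitch, \emph{Classical Network Theory}, Holden-Day, 1968.
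\bibitem{ben} A. Bensoussan, \emph{Perturbation Methods in Optimal Control}, Wiley, 1988.
\bibitem{cs1} M. Camar-Eddine, P. Seppecher, Closure of the set of diffusion functionals with
respect to the Mosco-convergence, \emph{Math. Models Methods Appl. Sci.} 12 (2002).
\bibitem{cs2} M. Camar-Eddine, P. Seppecher, Determination of the closure of the set of elasticity
functionals, \emph{Arch. Ration. Mech. Anal.} 170 (2003), 211--245.
\bibitem{cdm} A. Cesaroni, N. Dirr, C. Marchi, Homogenization of a mean field game system in the
small noise limit, \emph{SIAM J. Math. Anal.} 48 (2016); arXiv:1602.08520.
\bibitem{fgy} R. Ferreira, D. Gomes, X. Yang, Two-scale homogenization of a stationary mean-field
game, \emph{ESAIM Control Optim. Calc. Var.} 26 (2020); arXiv:1905.02046.
\bibitem{fi} S. Fitzpatrick, Representing monotone operators by convex functions,
\emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} 20 (1988), 59--65.
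\bibitem{ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes
Equations}, 2nd ed., Springer, 2011.
\bibitem{hmc} M. Huang, R. P. Malham\'e, P. E. Caines, Large population stochastic dynamic games:
closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle,
\emph{Commun. Inf. Syst.} 6 (2006), 221--252.
\bibitem{lsu} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasilinear
Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{ll} J.-M. Lasry, P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007), 229--260.
\bibitem{ls1} P.-L. Lions, P. E. Souganidis, Homogenization of the backward-forward mean-field games
systems in periodic environments, \emph{Rend. Lincei Mat. Appl.} 31 (2020); arXiv:1909.01250.
\bibitem{ls2} P.-L. Lions, P. E. Souganidis, Extended mean-field games,
\emph{Rend. Lincei Mat. Appl.} 31 (2020).
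\bibitem{mcc} W. F. McColl, Planar crossovers, \emph{IEEE Trans. Comput.} 30 (1981), 223--225.
\bibitem{mc} G. W. Milton, A. V. Cherkaev, Which elasticity tensors are realizable?,
\emph{J. Eng. Mater. Technol.} 117 (1995), 483--493.
\bibitem{mi} G. J. Minty, Monotone (nonlinear) operators in Hilbert space, \emph{Duke Math. J.} 29
(1962), 341--346.
\bibitem{mu} S. Mu\~noz, Classical solutions to local first-order extended mean field games,
\emph{ESAIM Control Optim. Calc. Var.} 29 (2023); arXiv:2102.13093.
\bibitem{si} J. Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} 146
(1987), 65--96.
\bibitem{ta} L. Tartar, \emph{The General Theory of Homogenization}, Springer, 2009.
\end{thebibliography}

\end{document}
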